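\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact Mass Diagnostics for Mixed Trapped Ion Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We examine how much can be learned about a linear ion crystal from its axial oscillations when it holds several impurities of arbitrary mass. When a chain of $N$ ions contains $K<N$ impurities, its mode frequencies determine the site and mass of every impurity, up to a mirror image, for all masses outside a set of measure zero. One arrangement, three impurities placed symmetrically, is left open. Once the sites are known, the masses follow from a system of linear equations. When such a chain suffers a collision, the motion of two neighboring host ions gives the site and mass of the ion that was struck.
\end{abstract}

\section{Introduction}

Laser-cooled ions in a strongly anisotropic trap line up along its axis and oscillate in collective modes \cite{james}. Collisions with background gas disturb this chain, and chemical reactions or accidental loading introduce foreign ions which do not fluoresce. The mode frequencies depend on every mass in the chain, so they offer a way to weigh these dark ions without ejecting them.

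This is well established for a single dark ion in a short chain \cite{drewsen,fan}, and the modes of a chain with one central impurity were worked out in ref.~\cite{kielpinski}. Measured frequencies have been compared with simulations to weigh one dark ion among four bright ones \cite{sheridan}, and the center of mass resonance has been used to identify one dark species in a larger crystal \cite{rajagopal}. Several different impurities are harder to handle; one automated experiment reloads the trap when multiple dark ions spoil the identification \cite{automation}. The closest work to ours is that of Terrazas and James \cite{terrazas}. They located a collision in a chain of equal masses, and found the mass of one impurity to first order in the mass difference. For a general mass distribution they saw no alternative to a search through candidate spectra.

In matrix theory this is a multiplicative inverse eigenvalue problem. Friedland showed that with all $N$ masses unknown it has $N!$ complex solutions, counted with multiplicity \cite{friedland}. Isospectral diagonal perturbations have also been studied for periodic lattices \cite{kappeler} and, recently, for arbitrary matrices \cite{cobb}. These works let the whole diagonal vary, whereas in an ion chain the host mass is known. In this paper it is shown that the presence of even one host ion removes the ambiguity for almost all masses, and that the spectrum then also reveals where the impurities are. The precise statement is in section \ref{sec:unique}. We also obtain exact formulas, valid for all masses, for a collision, for one or two impurities, and for chains whose bright ions can be imaged.

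\section{Mixed Chain Dynamics}\label{sec:dyn}

We begin by recalling the small oscillations of $N\geq2$ singly charged ions in a harmonic axial well of spring constant $\kappa$ \cite{james,terrazas}. The equilibrium positions do not depend on the masses. In units of $\ell=(e^2/4\pi\epsilon_0\kappa)^{1/3}$ we call them $u_1<\dots<u_N$; they obey $u_{\bar n}=-u_n$, where $\bar n=N+1-n$ is the mirror site of $n$. The displacements satisfy
\begin{equation}\label{eq:eom}
M_m\ddot q_m=-\kappa\sum_nA_{mn}q_n,\qquad
A_{mn}=\begin{cases}1+\sum_{j\neq m}w_{mj}&m=n,\\ -w_{mn}&m\neq n,\end{cases}
\end{equation}
where $w_{mn}=2/|u_m-u_n|^3$. The host mass $M$ and the single-ion frequency $\omega_0=\sqrt{\kappa/M}$ are taken as known. With $y_n=M/M_n$ and $Y={\rm diag}(y_n)$, the mode frequencies $\omega_p$ are given by the eigenvalues $\lambda_p=\omega_p^2/\omega_0^2$ of $YA$, in increasing order. Measuring them is equivalent to measuring the polynomial
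\begin{equation}\label{eq:P}
P(z)=\prod_p(\lambda_p-z)=\sum_{r=0}^N(-z)^{N-r}E_r,\qquad
E_r=\sum_{|U|=r}y^U\det A_U .
\end{equation}
Here $A_U$ is the principal submatrix on the set of sites $U$, and $y^U=\prod_{n\in U}y_n$. We will need four properties of $A$.

First, $A-1$ is positive semidefinite and annihilates only constant vectors. Thus the lowest eigenvalue of $A$ is $\mu_1=1$, and all proper principal minors of $A-1$ are positive. The off-diagonal elements are negative, so by the Perron--Frobenius theorem the lowest eigenvector of any $A_U$, or of $YA$, has positive components. Likewise $(A_U-z)^{-1}$ has positive elements for $z$ below the spectrum of $A_U$.

Second, the equilibrium condition gives $Au=3u$, and this eigenvalue is simple. The argument follows one used for graph Laplacians \cite{atkins}. Given any eigenvector with eigenvalue 3, subtract a multiple of $u$ to obtain a non-increasing vector $v$ with $v_n=v_{n+1}$ for some $n$. Then
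\begin{equation}
0=(Av)_{n+1}-(Av)_n=\sum_{j\neq n,n+1}(w_{n+1,j}-w_{nj})(v_n-v_j).
\end{equation}
Every term is non-negative and no difference of couplings vanishes. Hence $v$ is constant, and $Av=3v$ forces $v=0$.

Third, only the pure chain has the spectrum of the pure chain. If positive masses give that spectrum, then $E_N$ shows that $\prod_n(M_n/M)=1$. The Rayleigh quotient of a constant vector gives $1=\lambda_1\leq NM/\sum_nM_n$. The arithmetic mean of the masses therefore does not exceed their geometric mean, and every $M_n=M$.

Fourth, as in ref.~\cite{friedland}, the spectrum bounds the $y_n$ even when they are complex. If exactly $r\geq1$ of them are non-zero then $E_r\neq0$, so $YA$ is nilpotent only for $Y=0$. By homogeneity and compactness there is a constant $c$ with
\begin{equation}\label{eq:bound}
c^{-1}\max_n|y_n|\leq\max_p|\lambda_p|\leq c\max_n|y_n| .
\end{equation}

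\section{Collision in a Mixed Chain}

Suppose a gas molecule strikes a chain whose impurities have not been identified. The mode vectors are then unknown, and cannot be compared with a table as in ref.~\cite{terrazas}. Can the collision site still be found?

Let the chain start at rest and let ion $n$ receive a velocity $v_0$. Then $q_m(t)=\sum_p\beta_m^{(p)}\sin\omega_pt$, where
\begin{equation}
\kappa\sum_jA_{mj}\beta^{(p)}_j=M_m\omega_p^2\beta^{(p)}_m,\qquad
\sum_p\omega_p\beta^{(p)}_m=v_0\delta_{mn}.
\end{equation}
Multiplying the first equation by $\omega_p$ or by $1/\omega_p$ and summing over $p$, we find for any host ion $m\neq n$
\begin{equation}\label{eq:sum}
\sum_p\omega_p^3\beta_m^{(p)}=-\omega_0^2w_{mn}v_0,\qquad
\sum_p\frac{\beta_m^{(p)}}{\omega_p}=\frac{M_nv_0}{\kappa}(A^{-1})_{mn}.
\end{equation}
The masses of the other ions have dropped out.

Now observe two neighboring hosts $j$ and $j+1$. If one of them was struck, its initial velocity shows this. Otherwise $u_n$ lies on the same side of both, and eq.~(\ref{eq:sum}) gives
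\begin{equation}
u_n=\frac{u_{j+1}-Ru_j}{1-R},\qquad
R^3=\frac{\sum_p\omega_p^3\beta_j^{(p)}}{\sum_p\omega_p^3\beta_{j+1}^{(p)}} .
\end{equation}
With $n$ known, the first sum in eq.~(\ref{eq:sum}) yields $v_0$ and the second yields $M_n$, since $(A^{-1})_{mn}>0$. Thus one collision reveals its site, its strength and the mass of the struck ion, whatever else the chain contains.

\section{One or Two Unknown Ions}\label{sec:few}

Next let us ask what the frequencies alone can tell us. Let $D$ be the set of impurity sites and put $\delta_d=M_d/M-1$. Both $\rho=\prod_n(M_n/M)=\det A/P(0)$ and $F(z)=\rho P(z)$ are measurable. The standard expansion for a diagonal modification \cite{golub} gives
\begin{equation}
F(z)=\det(A-zY^{-1})=\sum_{T\subseteq D}(-z)^{|T|}\delta^T C_T(z),
\end{equation}
where $\delta^T=\prod_{d\in T}\delta_d$, and $C_T(z)$ is the determinant of $A-z$ with the rows and columns in $T$ deleted. The eigenvalues 1 and 3 are simple and their eigenvectors are known. Hence $C_\emptyset(1)=C_\emptyset(3)=0$, $C_d(1)=\alpha_1$ and $C_d(3)=\alpha_3u_d^2$, where, in terms of the eigenvalues $\mu_p$ of $A$,
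\begin{equation}
\alpha_1=\frac1N\prod_{\mu_p\neq1}(\mu_p-1)>0,\qquad
\alpha_3=\frac{\prod_{\mu_p\neq3}(\mu_p-3)}{\sum_nu_n^2}\neq0 .
\end{equation}
For a single impurity of any mass $M_d\neq M$ we obtain
\begin{equation}\label{eq:one}
M_d=\rho M,\qquad u_d^2=\frac{F(3)}{3\alpha_3(1-\rho)} .
\end{equation}

For two impurities at known sites $k$ and $l$, write $s=\delta_k+\delta_l$ and $t=\delta_k\delta_l$. Then $s+t=\rho-1$ and $F(1)=-\alpha_1s+C_{kl}(1)t$, with $C_{kl}(1)>0$. Solving these and substituting in $F(3)$,
\begin{equation}
t=\frac{F(1)+\alpha_1(\rho-1)}{\alpha_1+C_{kl}(1)},\qquad
\delta_k=\frac{9C_{kl}(3)\,t-F(3)-3\alpha_3u_l^2s}{3\alpha_3(u_k^2-u_l^2)} .
\end{equation}
If $l=\bar k$, the two values of $\delta$ are instead the roots of $\delta^2-s\delta+t$. These formulas involve no approximation in the masses.

\section{Many Unknown Ions}\label{sec:many}

What happens with an arbitrary number of impurities? First-order theory cannot settle this. Since $C_d=C_{\bar d}$, it sees only the sums $\delta_d+\delta_{\bar d}$, and so we must work with the exact polynomial.

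Let $|D|=K$ with $1\leq K<N$, and let $B$ be the set of the $H=N-K$ host sites. From now on $y$ stands for the $K$ unknowns $y_d$. For $T\subseteq D$, let $\Delta_T(z)$ be the determinant of $A_{B\cup T}$ after $z$ has been subtracted from its diagonal elements at the host sites. Equation (\ref{eq:P}) becomes
\begin{equation}\label{eq:PD}
P_D(z;y)=\sum_{T\subseteq D}(-z)^{K-|T|}y^T\Delta_T(z).
\end{equation}
Each $\Delta_T$ has degree $H$, leading coefficient $(-1)^H\det A_T$, and $\Delta_T(0)>0$. We abbreviate $T\cup\{k\}$ by $Tk$.

Consider first the simplest way in which two chains could be confused. Let $D'$ be another set of $K$ sites, possibly equal to $D$, and let $\pi:D\to D'$ be a bijection. Suppose that, for some constants $\gamma_d$,
\begin{equation}\label{eq:subst}
P_D(z;y)=P_{D'}(z;y')\quad\text{whenever}\quad y'_{\pi(d)}=\gamma_dy_d .
\end{equation}
Then $\Delta_T=\gamma^T\Delta'_{\pi(T)}$, and setting $z=0$ shows that $\gamma_d>0$. Taking all $y_d=1$ produces a chain with positive masses and the pure spectrum, so $\gamma_d=1$ by the third property of section \ref{sec:dyn}.

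The leading coefficients for $|T|=1,2$ now give $w_{\pi(k)\pi(l)}=w_{kl}$, so $\pi$ preserves distances. Taking only one $y_d\neq1$ and using eq.~(\ref{eq:one}) gives $u_{\pi(d)}^2=u_d^2$. Together these imply $u_{\pi(k)}u_{\pi(l)}=u_ku_l$ for all $k,l$. Therefore \emph{any substitution obeying eq.~(\ref{eq:subst}) is the identity or the mirror reflection.} The next two sections show that a persistent ambiguity must be of this kind.

\section{Singular Mass Distributions}\label{sec:sing}

When can a small change of the masses leave the spectrum unchanged to first order? Allow $y$ to be complex, and call it singular if the $N\times K$ matrix $\partial E_r/\partial y_d$ has rank less than $K$. Let $g(y)$ be the greatest common divisor of the $K\times K$ minors of this matrix. If $g$ is constant, the singular points have complex codimension at least two. We will find the sets $D$ for which this can fail.

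Assign a real weight $\theta_d$ to each $y_d$. For a polynomial $f$, let $f_\theta$ be the sum of its terms of greatest total weight; note that $(ff')_\theta=f_\theta f'_\theta$. Suppose that the non-zero weights are distinct. Let $T$ be the set of the $s$ sites of positive weight, and $Z$ the set of the $\zeta\leq2$ sites of zero weight. Let $T_t$ consist of the $t$ sites of largest weight. From eq.~(\ref{eq:P}), $(E_t)_\theta$ is a positive multiple of $y^{T_t}$ for $t\leq s$, and so is $(E_{H+t})_\theta$ for $t>s+\zeta$. For $s<r\leq H+s+\zeta$, $(E_r)_\theta$ is $y^T$ times the coefficient of $(-z)^{H+s+\zeta-r}$ in
\begin{equation}
Q(z)=\sum_{W\subseteq Z}(-z)^{\zeta-|W|}y^W\Delta_{T\cup W}(z).
\end{equation}
Form a minor of the matrix $y_d\,\partial E_r/\partial y_d$ from the $K-\zeta$ rows of the first two kinds and any $\zeta$ rows of the third. With the columns ordered by weight, its leading part is block triangular. It follows that $g_\theta$ divides a monomial times any $\zeta\times\zeta$ minor formed from the coefficients of $\partial Q/\partial y_d$, $d\in Z$.

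For $\zeta\leq1$ these minors are constants, not all zero. Thus $g_\theta$ is a single term whenever all weights are distinct. Moreover, no $y_d$ divides $g$. To see this, make all weights negative and $\theta_d$ the lowest; the leading term $\prod_ty^{T_t}$ of the minor then contains $y_d$ only once, and this factor is removed on passing back to $\partial E_r/\partial y_d$.

Consider the Newton polytope of $g$, the convex hull of its exponent vectors. Each edge is selected by an open set of weights in the hyperplane perpendicular to it, and we have just seen that this hyperplane must be of the form $\theta_k=\theta_l$. Hence all vertices have the same total degree, and $g$ is homogeneous. Its leading term depends only on the ordering of the weights.

Adjacent orderings are separated by a wall on which two weights $\theta_k=\theta_l$ are tied. By homogeneity we may shift these to zero, so that $\zeta=2$ and
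\begin{equation}
Q=z^2\Delta_T-z(y_k\Delta_{Tk}+y_l\Delta_{Tl})+y_ky_l\Delta_{Tkl}.
\end{equation}
The minor formed from the coefficients of $z^{H+1}$ and $z^0$ is a non-zero multiple of $a_ky_k-a_ly_l$, where $a_k=\det A_{Tk}$ and $a_l=\det A_{Tl}$. So $g_\theta$ is either a single term, or a single term times this binomial. In the second case we call the wall \emph{active}. Crossing an active wall, from $\theta_k>\theta_l$ to $\theta_l>\theta_k$, multiplies the leading term of $g$ by
\begin{equation}\label{eq:cross}
-\,a_ly_l/a_ky_k ,
\end{equation}
while crossing an inactive wall leaves it unchanged.

On an active wall all the $2\times2$ minors vanish at $y_k=1/a_k$, $y_l=1/a_l$. There the polynomials $y_k\,\partial Q/\partial y_k$ and $y_l\,\partial Q/\partial y_l$ are proportional. They have the same non-zero constant term, so they are equal, which gives
\begin{equation}\label{eq:twin}
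\Delta_{Tk}(z)/\det A_{Tk}=\Delta_{Tl}(z)/\det A_{Tl}.
\end{equation}

Around any closed loop of orderings the factors (\ref{eq:cross}) must multiply to one. For the loop of four orderings obtained by exchanging two disjoint adjacent pairs, this shows that opposite walls are both active or both inactive. For three adjacent sites, take the loop
\begin{equation}\label{eq:hex}
klm\to lkm\to lmk\to mlk\to mkl\to kml\to klm ,
\end{equation}
and let $\varepsilon_i$ be 1 or 0 according as its $i$-th wall is active or not. The exponents require $\varepsilon_1-\varepsilon_4=\varepsilon_5-\varepsilon_2=\varepsilon_3-\varepsilon_6$. The signs require $\sum_i\varepsilon_i$ to be even, so these differences vanish. Thus the activity of a wall is unchanged when the other sites are reordered or moved across the tied pair. It depends only on the pair $\{k,l\}$, and an active pair obeys eq.~(\ref{eq:twin}) for every $T\subseteq D\setminus\{k,l\}$.

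If no pair is active, the Newton polytope has a single vertex, and $g$ is constant. Suppose instead that some pair is active. Join the active pairs to form a graph, and let $C$ be a connected component with at least two sites. Define the $K\times K$ matrix
\begin{equation}
S_{kl}(z)=\frac{\left[A_D-A_{DB}(A_B-z)^{-1}A_{BD}\right]_{kl}}{\sqrt{A_{kk}A_{ll}}},\qquad
\Delta_T=\Delta_\emptyset\det S_T\prod_{d\in T}A_{dd},
\end{equation}
where $A_{DB}$ and $A_{BD}$ are off-diagonal blocks of $A$. The matrix $S(0)$ is positive definite. Let $z_0>0$ be the lowest eigenvalue of $A_B$. By the first property of section \ref{sec:dyn}, the off-diagonal elements of $S$ are negative for $z<z_0$, and the diagonal elements tend to $-\infty$ as $z$ rises to $z_0$. We will show that $S$ is unchanged by the exchange of some two sites of $C$.

Equation (\ref{eq:twin}) with $T=\emptyset$ shows that $S_{kk}$ is the same function $f(z)$ for all $k\in C$. Take an active pair $k,l\in C$ and a site $m\notin C$, and place these three first in the ordering. Only two walls of the loop (\ref{eq:hex}) are then active, and their factors give $\det A_{\{k,m\}}/A_{kk}=\det A_{\{l,m\}}/A_{ll}$. Equation (\ref{eq:twin}) with $T=\{m\}$ now reads $fS_{mm}-S_{km}^2=fS_{mm}-S_{lm}^2$, and the signs imply $S_{km}=S_{lm}$. So all sites of $C$ couple identically to those outside it. If $|C|=2$ we have the required exchange.

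Now let $|C|\geq3$. The exchanges of active pairs generate all permutations of $C$. By eq.~(\ref{eq:twin}), any two principal minors of $S_C$ of equal size therefore have a constant ratio. In particular
\begin{equation}
S_{kl}^2=f^2(1-c_{kl}h),\qquad k\neq l\in C,
\end{equation}
where the $c_{kl}$ are positive constants and $h(z)$ is a rational function with $h(0)>0$. At the first positive zero of $f$ we have $h\to-\infty$. So $h$ is not constant, and it vanishes at some $z_*\in(0,z_0)$ with $f(z_*)>0$. There every $S_{kl}$ equals $-f$, and every principal minor of size three equals $-4f^3\neq0$. These minors, being proportional, are therefore identical.

For any three sites of $C$,
\begin{equation}
\left(S_{kl}S_{km}S_{lm}/f^3\right)^2=(1-c_{kl}h)(1-c_{km}h)(1-c_{lm}h).
\end{equation}
If the three constants were distinct, this would parametrize an elliptic curve by non-constant rational functions, which is impossible. After relabeling we thus have $S_{km}=S_{lm}$. For any further site $i\in C$,
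\begin{equation}
0=\det S_{\{k,m,i\}}-\det S_{\{l,m,i\}}
=(S_{ki}-S_{li})\left[2S_{km}S_{mi}-f(S_{ki}+S_{li})\right].
\end{equation}
The square bracket is positive at $z=0$, so $S_{ki}=S_{li}$. Again $S$ is unchanged by the exchange of $k$ and $l$.

It follows that $P_D$ is unchanged when $A_{kk}y_k$ and $A_{ll}y_l$ are interchanged. By section \ref{sec:many} this exchange must be the mirror reflection, so $l=\bar k$ and any other site of $D$ is the central one. Therefore \emph{the singular points have codimension at least two, unless $D$ is a mirror pair $\{k,\bar k\}$ or a mirror triple $\{k,(N+1)/2,\bar k\}$.}

\section{Uniqueness of the Mass Distribution}\label{sec:unique}

Can two different chains share a spectrum? Fix sets $D$ and $D'$ of $K$ sites, and consider the algebraic set of complex pairs $(y,y')$ with $P_D(z;y)=P_{D'}(z;y')$. By eq.~(\ref{eq:bound}),
\begin{equation}\label{eq:growth}
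|y|\leq c'(1+|y'|),\qquad |y'|\leq c'(1+|y|)
\end{equation}
for some constant $c'$. Both projections of this set to $\mathbb C^K$ are therefore proper. Their fibers are compact algebraic sets, hence finite. Each irreducible component thus has dimension at most $K$, and those of smaller dimension project into the zero set of a non-zero polynomial in $y$. It remains to identify the components $\Gamma$ of dimension $K$. Each of these projects onto the whole of $\mathbb C^K$ on both sides.

Suppose first that $D$ is neither a mirror pair nor a mirror triple. Let $X$ be the set of those $y'$ for which $\Gamma$ contains a point $(y,y')$ with $y$ singular. By section \ref{sec:sing} and the finiteness of the projections, $X$ is an algebraic set of codimension at least two. At a point of $\Gamma$ with $y'\notin X$, some $K$ of the $E_r$ are local coordinates for $y$. Near this point $\Gamma$ lies in the graph of a holomorphic function $y=\psi(y')$, and having dimension $K$ it fills that graph. Thus over $\mathbb C^K\setminus X$, $\Gamma$ is an unbranched covering. The covering is connected because $\Gamma$ is irreducible, and its base is simply connected because of the codimension of $X$. So it has a single sheet, and $\psi$ is single valued.

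By eq.~(\ref{eq:growth}) and Riemann's extension theorem, $\psi$ extends to an entire function of at most linear growth. By Liouville's theorem its components are polynomials of degree at most one. Equality of $E_N$ for the two chains gives
\begin{equation}
\prod_{d\in D}\psi_d(y')=\prod_{d\in D'}y'_d ,
\end{equation}
so by unique factorization the $\psi_d$ are multiples of distinct coordinates. This is a substitution of the form (\ref{eq:subst}), and hence $\Gamma$ is the identity or the mirror reflection.

Now let $D=\{k,\bar k\}$. If $D'$ is not a mirror pair, the same argument with the chains interchanged shows that no $\Gamma$ exists. If it is, then
\begin{equation}
P_D=z^2\Delta_\emptyset-z(y_k+y_{\bar k})\Delta_{\{k\}}+y_ky_{\bar k}\Delta_D
\end{equation}
ranges over a plane of polynomials, and the existence of $\Gamma$ means that $P_{D'}$ ranges over the same plane. The only member divisible by $z^2$ is $z^2\Delta_\emptyset$, so $\Delta_\emptyset=\Delta'_\emptyset$. Among differences of members, those of degree at most $H$ are the multiples of $\Delta_D$. Since $\Delta_D(0)=\det A=\Delta'_{D'}(0)$, we get $\Delta_D=\Delta'_{D'}$. The pure chain belongs to both families, so the middle terms also agree, and section \ref{sec:many} gives $D'=D$. The spectrum then fixes the sum and product of $y_k$ and $y_{\bar k}$, leaving only the mirror image.

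There are finitely many sets $D'$, and a chain with fewer than $K$ impurities is included by setting some $y'_d=1$. We have therefore proved the following.

\begin{quote}\itshape
Let $1\leq K<N$, and let $D$ be any set of $K$ sites other than a mirror triple. There is a non-zero polynomial $G_D$ with this property. If a chain has its impurities at the sites $D$ and $G_D(y)\neq0$, then any $N$-ion chain with at most $K$ impurities and the same axial frequencies is that chain or its mirror image.
\end{quote}

The exceptional masses have measure zero, but they do occur. For $N=3$ the elements of $5A$ are $14,21,14$ on the diagonal, $-8$ between neighbors and $-1$ between the ends. Equation (\ref{eq:P}) then shows that $(y_1,y_2,y_3)=(1,\eta,23/7)$ and $(a,1,b)$ have the same spectrum if
\begin{equation}
a+b=\tfrac{30}{7}+\tfrac32(\eta-1),\qquad ab=\tfrac{23}{7}\eta .
\end{equation}
These equations have positive solutions for every $\eta>0$.

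The condition $K<N$ is also necessary when $N\geq3$. Take a spectrum whose ratios $\lambda_p/\lambda_{p+1}$ are all small, and any ordering of the $N$ sites, with $T_r$ its first $r$ members. In the variables $x_r=\ln y^{T_r}$, eq.~(\ref{eq:P}) reads
\begin{equation}
x_r=\ln(E_r/\det A_{T_r})-\ln(1+\epsilon_r),
\end{equation}
where $\epsilon_r$ is a polynomial without constant term in the ratios of each $y$ to the one before it. On the unit cube centered at $x_r=\ln(E_r/\det A_{T_r})$ these ratios are small, so the right-hand side is a contraction. Each ordering thus gives a positive solution, and an open set of spectra is shared by $N!$ chains.

Finally, how are the masses to be computed? Suppose the sites $D$ are known, for example from the gaps in an image. Write $\hat E_r$ for the measured coefficients and $\hat y$ for the true values, and let $\hat y$ be non-singular with $G_D(\hat y)\neq0$. The proof above allowed complex $y'$. So the equations $E_r(y)=\hat E_r$ have only the simple solution $\hat y$, together with its mirror image if $D$ is symmetric. Any polynomial $\phi$ vanishing at these solutions can therefore be written as $\sum_rh_r(E_r-\hat E_r)$.

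Elimination methods have been used before for added masses \cite{kyprianou}; here the degrees can be bounded using two classical results \cite{macaulay}. Suppose that $K$ polynomials in $K$ variables have degrees $d_i$, and that their top-degree parts vanish together only at the origin. Then every polynomial is congruent modulo them to one of degree at most $\sum_i(d_i-1)$. Also, every member of their ideal is a combination of them in which no term exceeds its own degree.

These results apply to $E_1,\dots,E_K$, whose degrees are $1,\dots,K$, by the argument preceding eq.~(\ref{eq:bound}) applied to $A_D$. The remaining $E_r$ have degree $K$, and their multipliers $h_r$ may be reduced to degree at most $K(K-1)/2$. Hence, if $\phi$ has degree at most $K(K+1)/2$, it is a linear combination of the left-hand sides of
\begin{equation}\label{eq:linear}
y_{d_1}\cdots y_{d_j}\left(E_r(y)-\hat E_r\right)=0,\qquad j+\min(r,K)\leq K(K+1)/2 .
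\end{equation}
Treat each non-constant monomial in eq.~(\ref{eq:linear}) as an independent unknown. If $D$ is not symmetric, the choice $\phi=y_d-\hat y_d$ shows that this linear system determines every $y_d$. If $D$ is symmetric, it determines the sums $y_k+y_{\bar k}$ and the products $(y_k-y_{\bar k})(y_l-y_{\bar l})$, and one square root completes the solution. The masses are thus found by Gaussian elimination, with no search and no initial guess. The number of unknowns grows rapidly with $K$ (it is 83 for $K=3$), but it does not depend on $N$.

\section{Unknown Ions from Imaging}\label{sec:image}

Can the exceptional masses be avoided if the bright ions are imaged? Let $\xi$ be the displacement vector of the lowest mode, all of whose components are positive. Suppose that $\lambda_1$ and the host components $\xi_B$ have been measured, the latter up to a common factor. The host rows of eq.~(\ref{eq:eom}) give
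\begin{equation}\label{eq:host}
A_{BD}\,\xi_D=(\lambda_1-A_B)\,\xi_B .
\end{equation}
This determines $\xi_D$ unless some non-zero sum $\sum_{d\in D}c_d|x-u_d|^{-3}$ vanishes at all $H$ host positions. Closely related zero counts for point-charge potentials were obtained recently \cite{duan,oliveira}. For our case a short count of nodal domains, in the manner of ref.~\cite{frank}, is enough.

Extend the sum to the half-plane $r\geq0$ as
\begin{equation}
\Phi(x,r)=\sum_{d\in D}c_d\left[(x-u_d)^2+r^2\right]^{-3/2}.
\end{equation}
This is an axially symmetric harmonic function in five dimensions, away from its sources, and it decays at infinity. By the maximum principle, each connected region in which $\Phi\neq0$ must surround a source. There are therefore at most $K$ regions. By the mean value property, each zero on the axis borders one positive and one negative region. The regions are semialgebraic sets, so the zero can be joined to each of the two by an arc inside it.

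Form a graph with one vertex in each region, one at each of the $H$ zeros, and one below the axis. Join each zero to its two regions and to the lower vertex. This graph is planar and bipartite, with $3H$ edges and at most $H+K+1$ vertices. Euler's formula gives $3H\leq2(H+K+1)-4$, that is, $H\leq2K-2$.

Thus if $H\geq2K-1$, the matrix $A_{BD}$ has rank $K$ wherever the impurities are placed. Equation (\ref{eq:host}) then fixes $\xi_D$, and the impurity rows of eq.~(\ref{eq:eom}) give every mass, without exception, from this single mode:
\begin{equation}
M_d=M\,\frac{(A\xi)_d}{\lambda_1\xi_d}.
\end{equation}

\section{Conclusion}

The axial spectrum of an ion chain holds more information than a first-order analysis can extract. Provided one host ion remains, it generically identifies the sites and masses of any number of impurities, however far their masses lie from that of the host. For known sites the inversion reduces to linear algebra, and for one or two impurities to explicit formulas. A collision can be located before any of the impurities has been weighed.

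Some questions remain. We have not proved uniqueness from frequencies for a mirror triple, although imaging covers it when $N\geq9$. Nor does a generic result certify a particular list of masses, such as one with repeated species. For such a list one can check whether eq.~(\ref{eq:linear}) fixes the masses at the given sites, or use section \ref{sec:image} if there are enough hosts. Finally, we have assumed a harmonic axial well, small oscillations and exact data, including all $N$ frequencies for the main result. The sensitivity of these methods to measurement noise has not been assessed.

\end{document}
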